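# Siegel's theorem for torsion points and radicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a hypersurface of $\mathbb G_m^d$ defined over a number field. We prove an effective lower bound for the arithmetic intersection, outside a finite set of places, of $V$ with torsion and division points of arbitrarily large degree. The hypotheses are a condition of Runge type at the vertices of the Newton polytope and a condition on the shape of the Galois orbit. We deduce cases of the conjectures of Ih and Grant–Ih in every dimension. They include hypersurfaces that meet the compact torus in real codimension one, for which logarithmic equidistribution is unknown.

## 1. Introduction

Siegel's theorem says that a hyperbolic affine curve has finitely many $S$-integral points over a number field. Gasbarri [Ga] derived it from an inequality of Dyson type on a product of two curves, in order to isolate the obstacle to an effective proof. For points of bounded degree that problem now appears to be settled. In December 2026, effective proofs of Vojta's conjecture were announced by Alpöge and a collaborator, and by OpenAI (see the account in [L2]). We do not use them.

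When the degree is unbounded, a height bound no longer gives finiteness, and for torsion points it says nothing. A Siegel theorem is still expected. Let $V\subset\mathbb G_m^d$ be the zero set of a Laurent polynomial $P$ over a number field $K$. Call a point $x$ with algebraic $S$-unit coordinates *$S$-integral* if $P(x)$ is also an algebraic $S$-unit. Ih conjectured that the $S$-integral torsion points are not Zariski dense, unless $V$ is a union of torsion cosets. Grant and Ih extended the conjecture to the division points of a finitely generated group.

For $d=1$ these statements are proved in [BIR] and [GI]. The method is to estimate the sum of $\log|P|_v$ over the Galois orbit at each $v\in S$, and then contradict the product formula. For $d\ge2$ it meets a well-known obstacle. Nothing known prevents one conjugate of a point of order $N$ from lying within $e^{-cN}$ of $V$, and this single term could cancel all the others.

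Dimitrov and Habegger [DH] overcame the obstacle for *essentially atoral* hypersurfaces. These are the hypersurfaces whose intersection with the compact torus has Zariski closure of codimension at least two, apart from torsion cosets. For general $V$ there are results on averages over the full groups $\mu_N^d$ [Di], and on the sparseness of the prime orders at which very small values occur [Ha]. They do not give finiteness.

Here we prove finiteness without bounding the archimedean distance to $V$. Write $P=\sum_{k\in A}a_kX^k$ with all $a_k\ne0$, and let $\Delta$ be the convex hull of $A$. We say that a finite place $v$ *selects* $k\in A$ if $|a_j|_v<|a_k|_v$ for every other $j\in A$.

**1.1 Theorem.** *There is $\eta=\eta(d)>0$ with the following property. Suppose that $\dim\Delta=d$ and that each vertex of $\Delta$ is selected by some finite place. Consider the torsion points whose order $N$ satisfies one of the following conditions:*

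*(i) $N$ is divisible by a prime power that is at least $N^{1-\eta}$;*

*(ii) the product of the primes dividing $N$ is at most $N^\eta$.*

*For every finite set of places $S$, only finitely many of these points are $S$-integral, and they can be effectively determined.*

The admissible orders have positive density. They include all prime powers and all large integers composed of a fixed finite set of primes.

The hypothesis on the places does not restrict the way $V$ meets the compact torus. For each vertex $k$, choose $w_k\in\mathbb Z^d$ such that $j\mapsto w_k\cdot j$ attains its maximum on $\Delta$ only at $k$. Choose also distinct large primes $p_k=\pi_k\bar\pi_k$ split in $\mathbb Q(i)$. The point $\gamma=\prod_k(\bar\pi_k/\pi_k)^{w_k}$ lies on the compact torus, and $P(\gamma X)$ satisfies the hypothesis over $K(i)$. Here is an explicit case.

**1.2 Corollary.** *Let $e^{i\alpha}=(3+4i)/5$ and $e^{i\beta}=(5+12i)/13$. For every $S$ there are only finitely many torsion points $(e^{i\theta},e^{i\theta'})$ of prime power order such that*
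$$1+2\cos(\theta+\alpha)+2\cos(\theta'+\beta)$$
*is an $S$-unit.*

Indeed, the four places of $\mathbb Q(i)$ above $5$ and $13$ select the four vertices. This curve meets the compact torus in a real curve, so [DH] does not apply. To my knowledge, these are the first finiteness results for such hypersurfaces that do not reduce to dimension one.

For division points, the point itself may do the selecting, and then the coefficients of $P$ are unrestricted. The relevant points are called *$\epsilon$-spread* and are defined in §2.

**1.3 Theorem.** *Let $P$ have rational coefficients and $\dim\Delta=d$. Fix $S$ and $\epsilon>0$. Consider the $\epsilon$-spread points of $\mathbb R_{>0}^d$ some power of which has rational $S$-unit coordinates. Only finitely many of them are $S$-integral, and they can be effectively determined.*

For example, fix $c>0$. Then $1+(2/3)^s+(2/5)^t$ is an algebraic $S$-unit for only finitely many *rational* $s,t\ge c$ with $c\le s/t\le1/c$. Neither the degree nor the height is bounded in advance.

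In dimension two the hypothesis can be weakened. A torsion point is called *trivial* if it lies on a one-dimensional subtorus disjoint from $V$. There are only finitely many such subtori.

**1.4 Theorem.** *Let $d=2$ and fix $S$.*

*(a) Suppose that some finite place selects a vertex $k$, and that the coefficients of $P/a_k$ are not all algebraic integers. Then the nontrivial $S$-integral torsion points of prime order form a finite, effectively computable set.*

*(b) Suppose that $P$ has coprime integer coefficients, that it reduces to a monomial modulo some prime, and that $|P(1,1)|>1$. If $N<N'$ are prime orders of nontrivial $S$-integral torsion points and $N$ is large, then $N'>\exp(cN^{1/4})$, where $c>0$ depends only on $P$ and $S$.*

Part (b) applies to real curves such as $1+3(X+X^{-1}+Y+Y^{-1})=0$.

These results fall short of the full conjectures. They say nothing about torsion points when all the coefficients of $P$ are units. They also omit orders such as products of two primes of comparable size.

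The idea of the proof is the following. Suppose that $0$ is a vertex selected by $v$, with $a_0=1$. Let $G$ be generated by an $S$-integral point of large prime order $N$, and put $R=\prod_{g\in G}P(g)$. Up to the fixed factor $P(1)$, this is an $S$-unit of $K$, of height $O(N)$. When we expand the product, only the monomials that are trivial on $G$ survive. If $G$ satisfies no short multiplicative relation, then $R-1$ has valuation at $v$ at least a power of $N$. The theory of $p$-adic linear forms in logarithms allows only $O(\log N)$, unless $R=1$. A second vertex excludes $R=1$. If there are short relations, we replace the vertex by a face parallel to them. The linear form is over the fixed field $K$, which is why the degree of the point does no harm.

The convergence of such products is the basis of the $p$-adic Mahler measure of Besser and Deninger [BD] and, over $\mathbb C$, of Purbhoo's work on amoebas [Pu]. In bounded degree, conditions of Runge type were combined with linear forms in logarithms by Levin [L1]. In §6 we use the restriction to a subtorus as in [DH], and a Frobenius argument in the manner of Tate and Voloch [TV].

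## 2. Statement of the main theorem and notations

For each place $v$ of $K$ we fix an extension of $|\cdot|_v$ to $\overline K$, restricting to the usual absolute value on $\mathbb Q$. We put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The absolute logarithmic height is $h$, and $h(x)=\sum h(x_i)$ for $x\in\mathbb G_m^d(\overline K)$. Vectors of $\mathbb R^d$ are measured in the sup norm.

Enlarging $S$ only strengthens the statements of §1. We therefore assume that $S$ contains the infinite places and that all the $a_k$ are $S$-units. For a nonzero $R\in O_S$ put $N_S(R)=\#(O_S/RO_S)$.

Let $\Gamma$ be the group of points of $\mathbb G_m^d(\overline K)$ having a positive power in $(O_S^\times)^d$. For $x\in\Gamma$, all the conjugates of $x$ over $K$ lie in $x\mu_\infty^d$. The height and the numbers $|y^k|_v$ are constant as $y$ runs over this set. If $P(x)\neq0$, we put
$$\mathcal N(x)=\log N_S\big(N_{K(x)/K}P(x)\big).$$
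Then $x$ is $S$-integral exactly when $\mathcal N(x)=0$.

We say that $x\in\Gamma$ is **$\epsilon$-spread** if for every vertex $k$ of $\Delta$ there is a finite place $v(k)$ such that
$$|a_jx^j|_{v(k)}\le e^{-\epsilon(1+h(x))}\,|a_kx^k|_{v(k)}\qquad(j\in A,\ j\ne k).\tag{2.1}$$
Such a place necessarily belongs to $S$. For a face $F$ of $\Delta$, possibly $\Delta$ itself, write $P_F=\sum_{j\in A\cap F}a_jX^j$. By (2.1), no $P_F$ vanishes at a point of $x\mu_\infty^d$.

Finally, put
$$L=2d+4,\qquad \delta=L^{-2d-1}.$$

**2.1 Theorem.** *Suppose that $\dim\Delta=d$, and let $\epsilon>0$. There is an effectively computable constant $C=C(K,S,P,\epsilon)$ for which the following holds.*

*Let $x\in\Gamma$ be $\epsilon$-spread. Let $G_2\subset G_1$ be finite subgroups of $\mathbb G_m^d(\overline K)$, and put $n=\#G_1$. Suppose that the Galois orbit of $x$ over $K$ is $Z_1\setminus Z_2$, where*

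*(a) $Z_2\subset Z_1\subset x\mu_\infty^d$ are Galois stable, and $Z_2$ may be empty;*

*(b) each $Z_i$ is a union of at most $n^\delta$ cosets of $G_i$.*

*Then*
$$n^\delta+h(x)\le C\,\big(1+\mathcal N(x)\big)\log\big(2+n+h(x)\big).$$

The proof is in §5. We first deduce Theorems 1.1 and 1.3.

*Proof of Theorem 1.1.* All torsion points are $\epsilon$-spread for one $\epsilon>0$ depending only on $P$. Take $\eta=\delta/3$, and let $\zeta$ have large admissible order $N$. Choose $f$ with $K\cap\mathbb Q^{ab}\subset\mathbb Q(\mu_f)$. The image of $\operatorname{Gal}(\overline K/K)$ in $\widehat{\mathbb Z}^\times$ contains all units congruent to $1$ modulo $f$.

Suppose first that $\operatorname{rad}(N)\le fN^\eta$. Put $N_0=\operatorname{lcm}(\operatorname{rad}(N),\gcd(f,N))$, so that $N_0\le f^2N^\eta$. Every class $1+N_0t$ modulo $N$ is a unit in the Galois image. Hence the orbit of $\zeta$ is a union of at most $N_0$ cosets of $G_1=\langle\zeta^{N_0}\rangle$. We take $Z_1$ to be this orbit, $G_2=G_1$ and $Z_2=\emptyset$.

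Otherwise (i) holds, so $N=q^aM$ with $q$ prime, $q\nmid M$ and $M\le N^\eta$. Moreover $q\nmid f$, since otherwise $\operatorname{rad}(N)\le fM$. Write $\zeta=\zeta'\zeta''$, with factors of orders $q^a$ and $M$, and let $O$ be the orbit of $\zeta''$. The Galois image contains the factor $\mathbb Z_q^\times$. So the orbit of $\zeta$ is $OG_1\setminus OG_2$, where $G_1=\langle\zeta'\rangle$ and $G_2=\langle\zeta'^q\rangle$.

In both cases, for large $N$, we have $n\ge N^{1/2}$ and the number of cosets is at most $f^2N^\eta\le n^\delta$. Theorem 2.1 then gives
$$\mathcal N(\zeta)\ge N^\eta$$
beyond an effective bound for $N$. ∎

*Proof of Theorem 1.3.* Let $\Lambda=\{k\in\mathbb Z^d:x^k\in\mathbb Q\}$, and let $G$ be the finite group defined by the equations $X^k=1$ for $k\in\Lambda$. The conjugates of $x$ lie in $xG$.

The minimal polynomial of a positive real radical is a binomial, so $x^k$ has trace zero for $k\notin\Lambda$. It follows that the $x^k$, with $k$ running over representatives of $\mathbb Z^d/\Lambda$, are linearly independent over $\mathbb Q$. The orbit is therefore all of $xG$.

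Apply Theorem 2.1 with $G_1=G_2=G$, $Z_1=xG$ and $Z_2=\emptyset$. If $\mathcal N(x)=0$, it bounds both the degree and the height of $x$. ∎

From now on, $c$ and $C$ denote positive effective constants depending only on $K,S,P,\epsilon$. Their values may change from line to line.

## 3. Products over cosets

Let $W$ be a subspace of $\mathbb R^d$. A face $F$ of $\Delta$ is *adapted to $W$* if $F-F\subset W$ and $F$ is the set where some linear form vanishing on $W$ attains its minimum on $\Delta$.

**3.1 Lemma.** *If $W_1\subset W_2$, there are faces $F_1\subset F_2$ with $F_i$ adapted to $W_i$.*

*Proof.* Choose a linear form $\varphi_i$ that vanishes on $W_i$ and is nonzero on each difference of two vertices that does not lie in $W_i$. Let $F_2$ be the face of $\Delta$ minimizing $\varphi_2$, and let $F_1$ be the face of $F_2$ minimizing $\varphi_1$. Then $F_i-F_i\subset W_i$. For small $t>0$, the form $\varphi_2+t\varphi_1$ vanishes on $W_1$ and is minimal on $\Delta$ exactly along $F_1$. ∎

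For a finite subgroup $G$ put
$$\Lambda(G)=\{k\in\mathbb Z^d: g^k=1\text{ for all }g\in G\}.$$
This lattice has index $\#G$ in $\mathbb Z^d$.

In the next two statements, $x\in\Gamma$, $H=1+h(x)$, and $Y\subset x\mu_\infty^d$ is a union of $m$ cosets of $G$. The face $F$ is adapted to $W$, and $k$ is a vertex of $F$ for which (2.1) holds.

**3.2 Proposition.** *If every vector of $\Lambda(G)\setminus W$ has norm at least $U$, then*
$$\Big|\prod_{y\in Y}\frac{P(y)}{P_F(y)}-1\Big|_{v(k)}\le e^{-cHU}.$$

*Proof.* By the ultrametric inequality it suffices to treat one coset $yG$. In variables $z_j$, indexed by $j\in A\setminus\{k\}$, consider
$$\Phi(z)=\prod_{g\in G}\Big(1+\sum_j g^{j-k}z_j\Big).$$
Its coefficients are algebraic integers. It is invariant under $z_j\mapsto g^{j-k}z_j$ for each $g\in G$. Hence a monomial $\prod z_j^{e_j}$ can occur only if
$$w=\sum_je_j(j-k)\in\Lambda(G).$$

Let $\Phi_F$ be obtained by setting $z_j=0$ for $j\notin F$, and let $\varphi$ be a linear form as in the definition of an adapted face. For a monomial of $\Phi-\Phi_F$ we have $\varphi(w)>0$. So $w\notin W$ and $\|w\|\ge U$. The degree of this monomial is therefore at least $U/\operatorname{diam}\Delta$.

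Now substitute $z_j=a_jy^j/(a_ky^k)$. By (2.1), $|z_j|_{v(k)}\le e^{-\epsilon H}$. Consequently
$$|\Phi_F(z)|_{v(k)}=1,\qquad |\Phi(z)-\Phi_F(z)|_{v(k)}\le e^{-\epsilon HU/\operatorname{diam}\Delta}.$$
Since $\Phi(z)/\Phi_F(z)$ is the product of $P/P_F$ over $yG$, the proposition follows. ∎

The denominator in this product has large height. However, up to an $S$-unit, it is a power of a number of small height.

**3.3 Lemma.** *Suppose that $Y$ is Galois stable and that $W$ is spanned by vectors of $\Lambda(G)$ of norm at most $T$, where $T\ge1$. Then*
$$\prod_{y\in Y}P_F(y)=u\beta^b,$$
*where $u\in O_S^\times$, $\beta\in K^\times$, $1\le b\le\#G$, and*
$$h(u)\le C\,\#Y\cdot H,\qquad h(\beta)\le C\,mT^dH.$$

*Proof.* Take $u=\prod_{y\in Y}a_ky^k$. It is a Galois invariant $S$-unit with the stated height.

Let $r=\dim W$. The lattice spanned by $r$ independent vectors of $W\cap\Lambda(G)$ of norm at most $T$ has index at most $r!\,T^r$ in $W\cap\mathbb Z^d$, because this index divides their $r\times r$ minors. Hence
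$$G'=\{g\in G:g^w=1\text{ for all }w\in W\cap\mathbb Z^d\}$$
has index at most $d!\,T^d$ in $G$.

Since $F-F\subset W$, the function $P_F/(a_kX^k)$ is constant on cosets of $G'$. Let $\beta$ be the product of its values over $Y/G'$, and put $b=\#G'$. The Galois group permutes these cosets, so $\beta\in K^\times$. There are at most $m\,d!\,T^d$ factors, each of height at most $CH$. ∎

## 4. Linear forms in logarithms

We use the following form of Yu's theorem ([Yu]; see also [EG, §3.2]).

**4.1 Theorem.** *Let $v$ be a finite place of $K$. Let $\alpha_1,\dots,\alpha_r\in K^\times$, and let $b_1,\dots,b_r$ be integers of absolute value at most $B$, where $B\ge3$. If $\Xi=\prod\alpha_i^{b_i}\ne1$, then*
$$-\log|\Xi-1|_v\le C(K,v,r)\,\log B\,\prod_i\big(1+h(\alpha_i)\big),$$
*with an effectively computable constant.*

**4.2 Corollary.** *Let $R\in O_S$ be nonzero, $u\in O_S^\times$, $\beta_1,\beta_2\in K^\times$ and $b_1,b_2\in\mathbb Z$. Let $B\ge3$ be an upper bound for $h(R)$, $h(u)$, $|b_1|$ and $|b_2|$. If $\Xi=Ru\beta_1^{b_1}\beta_2^{b_2}\neq1$, then for every finite $v\in S$,*
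$$-\log|\Xi-1|_v\le C\big(1+\log N_S(R)\big)\big(1+h(\beta_1)\big)\big(1+h(\beta_2)\big)\log B.$$

*Proof.* The coordinates of the vector $(n_w\log|R|_w)_{w\in S}$ have sum $\log N_S(R)/[K:\mathbb Q]$, which is at most $h(R)$. By Dirichlet's unit theorem, dividing $R$ by a suitable $S$-unit gives an $S$-integer $\alpha$ whose vector is at bounded distance from the diagonal. Thus $h(\alpha)\le C(1+\log N_S(R))$.

The $S$-unit $Ru/\alpha$ then has height at most $CB$. So it is a product of fixed generators of $O_S^\times$ with exponents of absolute value at most $CB$. Apply Theorem 4.1 to these generators together with $\alpha,\beta_1,\beta_2$. ∎

In §6 we also need the following consequence of [Ma, Corollary 2.3], applied to the logarithms of $\theta$ and $-1$.

**4.3 Theorem.** *Let $\theta\in\mathbb C$ be algebraic of degree $D$, not a root of unity, with $0<|\theta|\le1$. For $N\ge2$,*
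$$\log|1-\theta^N|\ge-C_0D^2\log(eD)\,\big(1+Dh(\theta)\big)\log N,$$
*where $C_0$ is an effective absolute constant.*

## 5. Proof of the main theorem

Write $Z=Z_1\setminus Z_2$, $H=1+h(x)$ and
$$R=\prod_{y\in Z}P(y),\qquad E=\big(1+\mathcal N(x)\big)\log\big(2+n+h(x)\big).$$
We have $\log N_S(R)=\mathcal N(x)$. Since $\#Z_1\le n^2$, we also have $h(R)\le Cn^2H$. We must show that $H\le CE$ and $n^\delta\le CE$.

*Step 1: the height.* Choose two distinct vertices $k,k'$, and put
$$\Xi_0=\prod_{y\in Z}\frac{P(y)}{a_ky^k}.$$
By (2.1), $|\Xi_0-1|_{v(k)}\le e^{-\epsilon H}$ and $|\Xi_0|_{v(k')}>1$. In particular $\Xi_0\ne1$. Moreover $\Xi_0/R$ is an $S$-unit of $K$ of height at most $Cn^2H$. Corollary 4.2 gives
$$H\le CE.\tag{5.1}$$
This proves the theorem if $n\le(d!)^2$. From now on we assume $n>(d!)^2$.

*Step 2: the choice of a scale.* Let $W_i(T)$ be the span of the vectors of $\Lambda(G_i)$ of norm at most $T$. Since $G_2\subset G_1$, we have $W_1(T)\subset W_2(T)$.

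Put $T_j=n^{\delta L^j}$ for $0\le j\le2d+1$. The $2d+2$ integers $\dim W_1(T_j)+\dim W_2(T_j)$ are nondecreasing and lie between $0$ and $2d$, so two consecutive ones are equal. We obtain a number $T$ with $n^\delta\le T\le n^{1/L}$ such that
$$W_i:=W_i(T)=W_i(T^L)\qquad(i=1,2).$$
Thus $W_i$ is spanned by vectors of $\Lambda(G_i)$ of norm at most $T$, and every vector of $\Lambda(G_i)\setminus W_i$ has norm greater than $T^L$.

Furthermore $W_1\neq\mathbb R^d$. Otherwise the index of $\Lambda(G_1)$ would satisfy $n\le d!\,T^d\le d!\,n^{1/2}$, contrary to our assumption.

*Step 3: a number close to $1$.* Choose faces $F_1\subset F_2$ as in Lemma 3.1, and a vertex $k$ of $F_1$. Put
$$\Xi_i=\prod_{y\in Z_i}\frac{P(y)}{P_{F_i}(y)},\qquad \Xi=\Xi_1/\Xi_2.$$
The point $k$ is also a vertex of $F_2$. So Proposition 3.2 applies to both products at the same place, and gives
$$-\log|\Xi-1|_{v(k)}\ge cHT^L.\tag{5.2}$$

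*Step 4: this number is not $1$.* If $F_1\ne F_2$, choose a vertex $k'$ of $F_2$ outside $F_1$. At the place $v(k')$ we have $|P(y)|=|P_{F_2}(y)|>|P_{F_1}(y)|$ for all $y\in Z_1$. Hence $|\Xi_2|=1<|\Xi_1|$ there.

If $F_1=F_2$, then $\Xi=\prod_{y\in Z}P(y)/P_{F_1}(y)$. Since $F_1-F_1\subset W_1\ne\mathbb R^d$ and $\dim\Delta=d$, there is a vertex $k'\notin F_1$. Every factor of $\Xi$ has absolute value greater than $1$ at $v(k')$.

In both cases $\Xi\ne1$.

*Step 5: conclusion.* By Lemma 3.3,
$$\Xi=R\,u\,\beta_1^{-b_1}\beta_2^{b_2},$$
where $u\in O_S^\times$, $h(u)\le Cn^2H$, $1\le b_i\le n$, and
$$h(\beta_i)\le Cn^\delta T^dH\le CT^{d+1}H.$$
Comparing Corollary 4.2 with (5.2) gives
$$HT^L\le CE\,T^{2d+2}H^2.$$
Since $L=2d+4$, this says that $T^2\le CEH$. By (5.1) we get $T^2\le CE^2$, and therefore $n^\delta\le T\le CE$. ∎

## 6. Curves in the product of two multiplicative groups

We prove Theorem 1.4. In both parts, some finite place $v_0$ selects a point of $A$. After dividing by a power of $X$ we may suppose that this point is $0$, and we write $P=a_0(1+Q)$. In particular $P$ vanishes at no torsion point. We enlarge $S$ so that every nonzero sum of a subset of the coefficients of $P$ is an $S$-unit.

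**6.1 Lemma.** *Let $v\in S$ be a finite place, with residue field of cardinality $q$. Then $|P(\xi)|_v\ge c$ for every torsion point $\xi$ of order prime to $q$.*

*Proof.* We claim that the polynomials $P(X^{q^i})$, $i\ge0$, have no common zero $y$ in the torus. Otherwise, by the Skolem–Mahler–Lech theorem, $P(y^{r+et})=0$ for some $r$, some $e\ge1$ and all $t\ge0$. The terms with $y^{ek}=1$ must then cancel among themselves. Their sum is $a_0$ plus some of the other coefficients multiplied by roots of unity. It cannot vanish, because $v_0$ selects $0$. This proves the claim.

By the Nullstellensatz there is a finite identity $1=\sum_i B_i(X)P(X^{q^i})$, which can be found by a search. The Frobenius at $v$ gives $|P(\xi^{q^i})|_v=|P(\xi)|_v$. Evaluating the identity at $\xi$ proves the lemma. ∎

Let $\zeta$ be a nontrivial $S$-integral torsion point of large prime order $N$, and put $G=\langle\zeta\rangle$. The elements of $G\setminus\{1\}$ are conjugate over $K$. Hence
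$$R=\prod_{g\in G}P(g)$$
is an $S$-unit of $K$, and $h(R)\le CN$.

Let $(w_1,w_2)$ be a shortest nonzero vector of $\Lambda(G)$, and let $\rho$ be its norm. Minkowski's theorem gives $\rho\le\sqrt N$. Since $N$ is prime, this vector is primitive. Put $f(t)=P(t^{w_2},t^{-w_1})$, so that
$$R=\prod_{\omega^N=1}f(\omega).$$
The Laurent polynomial $f$ has at most $C\rho$ nonzero roots, and none is a root of unity. It is not a monomial, since $\zeta$ is nontrivial. Its coefficients lie in a fixed finite set, and they are exactly those of $P$ if $\rho>\operatorname{diam}\Delta$.

Let $m_v$ be the logarithm of the Gauss norm of $f$ if $v$ is finite, and of its Mahler measure if $v$ is infinite. These numbers are bounded.

**6.2 Lemma.** *For large $N$ we have $\rho\ge N^{1/4}$, and for every finite $v\in S$,*
$$\log|R|_v\ge Nm_v-C\rho.\tag{6.1}$$

*Proof.* At a finite $v\in S$ the $N$-th roots of unity have distinct reductions. So $\log|f(\omega)|_v=m_v$ for all but $C\rho$ of them. Lemma 6.1 bounds the remaining terms, and (6.1) follows.

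Now let $v$ be infinite. Factoring $f$ gives
$$\log|R|_v=Nm_v+\sum_\theta\log|1-\theta^N|_v,$$
where $\theta$ runs over the nonzero roots of $f$, each inverted if necessary so that $|\theta|_v\le1$. The sum of the heights of these roots is $\sum_{w\in S}n_wm_w\le C$. Therefore each $\theta$ has degree $D\le C\rho$ and satisfies $Dh(\theta)\le C$. By Theorem 4.3,
$$\log|R|_v\ge Nm_v-C\rho^3\log^2N.\tag{6.2}$$

At least one of the two extreme coefficients of $f$, say $a$, belongs to a nonzero exponent. We have $m_v\ge\log|a|_v$ for all $v$, and $m_{v_0}\ge\log|a|_{v_0}+c$. The product formula for the $S$-unit $a$ gives $\sum_{v\in S}n_vm_v\ge c$. The product formula for $R$, together with (6.1) and (6.2), now gives
$$0\ge cN-C\rho^3\log^2N.$$
Hence $\rho\ge N^{1/4}$ for large $N$. ∎

*Proof of Theorem 1.4 (a).* We may suppose that $a_0=1$. Apply Proposition 3.2 with $x=1$, $Y=G$, $W=0$ and $F=\{0\}$. It gives
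$$-\log|R-1|_{v_0}\ge c\rho\ge cN^{1/4}.$$
Some coefficient of $P$ is not integral, so $m_v\ge c$ at some finite $v\in S$. By (6.1) and $\rho\le\sqrt N$, we have $|R|_v>1$ for large $N$, so $R\ne1$. Corollary 4.2 then gives $N^{1/4}\le C\log N$, which bounds $N$. ∎

*Proof of Theorem 1.4 (b).* Here $K=\mathbb Q$ and $v_0$ is a prime $\ell$. Expand $\ell$-adically
$$\log(1+Q)=\sum_k c_kX^k,\qquad |c_k|_\ell\le Ce^{-c\|k\|}.$$
Summing over $G$ and using Lemma 6.2, we obtain
$$\Big|\frac1N\log_\ell(R/a_0^N)-c_0\Big|_\ell\le Ce^{-cN^{1/4}}.$$
The corresponding estimate holds for the product $R'$ attached to the point of order $N'$.

Put $\Xi=R^{2N'}/R'^{\,2N}$. This is the square of an element of $1+\ell\mathbb Z_\ell$, so
$$|\Xi-1|_\ell=|\log_\ell\Xi|_\ell\le Ce^{-cN^{1/4}}.$$

Suppose that $\Xi=1$. Then $N$ divides $\operatorname{ord}_pR$ for every prime $p$. The coefficients of $P$ are coprime integers, so (6.1) gives $0\le\operatorname{ord}_pR\le C\sqrt N<N$ for $p\in S$. Hence $R=\pm1$. This is impossible, because $P(1,1)$ divides $R$.

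Thus $\Xi$ is an $S$-unit different from $1$, of height at most $CNN'$. Corollary 4.2 gives $N^{1/4}\le C\log N'$. ∎
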